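\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of Abrashkin's theorem]
{A Short Proof of Abrashkin's Theorem on Varieties with Bad Reduction at 3 Only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
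Let $Y$ be a smooth projective variety over $\Q$ whose reduction is
semi-stable at 3 and good at every other prime. Abrashkin proved that
$h^2(Y_{\C})=h^{1,1}(Y_{\C})$. We give a short proof. The ramification
estimate is applied to the algebra generated by the Galois action, and this
bounds the rank of that algebra. The bound and the purity of $H^2$ force
complex conjugation to act on $H^2$ as $-1$. No classification of lattices,
d\'evissage of $p$-divisible groups or computer calculation of units is needed.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $k=\bar\F_3$, $F=W(k)[1/3]$, and $\Gamma_L$ is the absolute Galois
group of a field $L$. We fix embeddings of $\bar\Q$ into $\C$ and into
$\bar F$. They determine a complex conjugation $c\in\Gamma_\Q$ and identify
$\Gamma_F$ with an inertia group at 3. Upper ramification groups are written
$\Gamma^{(w)}$ and are numbered as in \cite{Se}. The 3-adic cyclotomic
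character $\chi$ has Hodge--Tate weight 1, and $\pi_n$ is the real $3^n$-th
root of 3.

For a smooth projective variety $Y$ over $\Q$, write $h^n(Y_\C)$ and
$h^{a,b}(Y_\C)$ for the Betti and Hodge numbers of $Y(\C)$. We reprove the
following theorem of Abrashkin \cite{Ab}.

\begin{Thm}\label{T0.1}
Suppose that the reduction of $Y$ is semi-stable at $3$ and good at every prime
$l\ne3$. Then $h^2(Y_\C)=h^{1,1}(Y_\C)$.
\end{Thm}

For varieties with good reduction everywhere this is due to Fontaine \cite{Fo2}
and Abrashkin \cite{Ab0}. Semi-stable abelian varieties with one bad prime were
studied by Brumer and Kramer \cite{BK} and by Schoof \cite{Sch}. The method,
as in \cite{Fo1}, has two parts. First, ramification estimates and
discriminant bounds control the field cut out by the representations modulo
$p$. Second, one passes from these to $p$-adic representations.

In \cite{Ab} the field is $K=\Q(\zeta_9,\sqrt[3]3)$, and it is determined with
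the help of a computer calculation of its class number and units. The second
part takes up most of that paper. It uses a new integral theory of semi-stable
representations with weights in $[0,p-1]$, computations of extension groups,
and $p$-divisible groups in pre-abelian categories. We replace the second part
by a dimension count, and carry out the first by hand. We do not recover the
integral theory itself.

The paper is arranged as follows.

In Section \ref{S1} we prove the ramification estimate from the basic
properties of Kisin modules. In Section \ref{S2} we show that it confines all
the relevant representations modulo 3 to $K$. The main point is in Section
\ref{S3}. The image $A$ of $\Z_3[\Gamma_\Q]$ in $\End(V)$ is itself a lattice
in a representation with the same local properties as $V$. Hence $A/3A$ is a
quotient of $\F_3[\Gal(K/\Q)]$, however large $V$ may be. It follows that $c$
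fixes at most a line in any absolutely irreducible constituent of $V$. In
Section \ref{S4} we observe that for $H^2$ this fixed space has even dimension.
So $c=-1$ on $H^2$, which gives the theorem.

The statements of Propositions \ref{P1.1} and \ref{P2.1} are known from
\cite{Ab}, but we prove them here and use no result of that paper. More general
ramification estimates are in \cite{CL,Ca}, and for weights less than $p-1$ in
\cite{Ha}. Section \ref{S1} is a shortened special case of the method of Caruso
and Liu \cite{CL}. The divisibility of $(\tau-1)^n$ used there comes from Liu's
work (cf.\ \cite[Lemma 3.13]{GL}), and the argument with discs goes back to
Fontaine \cite{Fo1} and to Abbes and Saito \cite{AS}. Reduction modulo $p$ of
the image of the group algebra is the device of Faltings' finiteness lemma
\cite{Fa}. Quotients of the group algebra are treated as Galois modules subject
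to local conditions by Wake and Wang-Erickson \cite{WW}. The use of this idea
in place of d\'evissage, together with the parity argument, appears to be new.

\section{The ramification estimate}\label{S1}

In this section $T$ is a $\Gamma_F$-stable lattice in a semi-stable
$\Q_3$-representation of $\Gamma_F$ with Hodge--Tate weights in $[0,2]$.

\begin{Prop}\label{P1.1}
The group $\Gamma_F^{(w)}$ acts trivially on $T/3T$ for every $w>5/3$.
\end{Prop}

\subsection{Kisin modules}\label{S1.1}

Let $\bar O$ be the valuation ring of $\bar F$. Let $R=\varprojlim\bar O/3$ be
Fontaine's ring, and let $x_0=(\pi_n\bmod 3)_{n\ge0}\in R$. Normalize the
valuations of $R$ and $\bar F$, both denoted by $v$, by
$$v(x_0)=1,\qquad v(\pi_1)=1.$$
Thus $v(3)=3$. The valuation of a vector is the least valuation of its
coordinates, and $y^{(3)}$ is the vector of cubes of the coordinates of $y$.

Embed $\gS=W(k)[[u]]$ in $W(R)$ by $u\mapsto[x_0]$, and let $\varphi$ be the
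Frobenius. The element $\xi=u-3$ generates the kernel of Fontaine's map
$\theta$ on $W(R)$. It is a uniformizer of $B_{dR}^+$, and
$W(R)\cap\xi^nB_{dR}^+=\xi^nW(R)$. Let $S\subset B^+_{cr}$ be the 3-adically
completed divided power envelope of $W(k)[u]$ with respect to $(\xi)$.

Put $F_n=F(\pi_n)$ and $F_\infty=\bigcup F_n$. Since $F_1/F$ is not Galois,
there is a $\tau\in\Gamma_F$ which fixes all 3-power roots of unity and moves
$\pi_1$. Then $\tau(\pi_n)/\pi_n$ is a primitive $3^n$-th root of unity, so the
powers of $\tau^3$ permute the conjugates of $\pi_n$ over $F_1$ transitively.
Hence $\tau^3$ and $\Gamma_{F_\infty}$ generate $\Gamma_{F_1}$ topologically.
The element $t=-\log(\tau(u)/u)$ lies in $\xi B_{dR}^+$ and is fixed by $\tau$.

For a $\Z_3[\Gamma_F]$-module $B$, let $\Gamma_F$ act on $\Hom_{\Z_3}(T,B)$ by
$(g\lambda)(f)=g(\lambda(g^{-1}f))$. We use two standard facts.

\begin{itemize}
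\item[\bf(K1)] There is a finite free $\gS$-module $\gM$ with a
$\varphi$-semilinear endomorphism $\varphi$, such that the $\gS$-span of
$\varphi(\gM)$ contains $\xi^2\gM$ and
$T=\Hom_{\gS,\varphi}(\gM,W(R))$ as a $\Gamma_{F_\infty}$-module.

\item[\bf(K2)] For $m\in\gM$, let $\lambda_m\in\Hom_{\Z_3}(T,W(R))$ be
evaluation at $m$. Let $\cD\subset\Hom_{\Z_3}(T,B_{cr}^+)$ be the $S[1/3]$-span
of the maps $\varphi\circ\lambda_m$. This is the Breuil module of $T[1/3]$, and
its monodromy operator $N:\cD\to\cD$ satisfies
$$\tau\lambda=\sum_{i\ge0}\frac{t^i}{i!}N^i\lambda\qquad(\lambda\in\cD).$$
\end{itemize}
The first is due to Kisin \cite[\S2.1]{Ki}, and the second to Liu
\cite[Theorem 5.4.2]{Li1}. For both in the present form see
\cite[\S\S2.1, 3.1, 3.2]{Li2}.

\subsection{The $\Gamma_{F_1}$-module $T/3T$}\label{S1.2}

Choose a basis $m_1,\dots,m_d$ of $\gM$, and let $C\in M_d(k[[x_0]])$ be the
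matrix of $\varphi$ modulo 3. By (K1) there is a $C'\in M_d(k[[x_0]])$ with
$CC'=x_0^2$. Also by (K1), the additive map
$$x:T/3T\longrightarrow R^d,\qquad x(f)=(f(m_1),\dots,f(m_d))\bmod 3,$$
is injective and satisfies $x(f)^{(3)}=x(f)C$.

\begin{Lem}\label{L1.2} Let $f\in T/3T$.

{\rm a)} If $f\ne0$, then $v(x(f))\le1$.

{\rm b)} If $g\in\Gamma_{F_1}$, then $v\bigl(g(x(f))-x(gf)\bigr)>1$.
\end{Lem}

\begin{proof}
a) The equality $x_0^2\,x(f)=x(f)^{(3)}C'$ gives $2+v(x(f))\ge3v(x(f))$.

b) Let $\mathfrak a=\{r\in R\mid v(r)>1\}$ and $m\in\gM$. We must show that
$\Gamma_{F_1}$ fixes the image of $\lambda_m$ in $\Hom(T,R/\mathfrak a)$. The
stabilizer of this image is closed and contains $\Gamma_{F_\infty}$, so it is
enough to treat $\tau^3$. In characteristic 3 we have $\tau^3-1=(\tau-1)^3$.
We must therefore show that every value $a\in W(R)$ of $(\tau-1)^3\lambda_m$
has reduction $\bar a\in\mathfrak a$.

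Work in $\Hom(T,B_{dR}^+/\xi^3)$. By (K2), the operator $\tau-1$ sends the
image of $t^j\cD$ into that of $\sum_{i>j}t^i\cD$. So $(\tau-1)^3$ kills the
image of $\cD$. Both $\varphi\circ\lambda_m$ and
$\varphi^2\circ\lambda_m=\varphi\circ\lambda_{\varphi(m)}$ belong to $\cD$, and
$\tau$ commutes with $\varphi$. Hence $\varphi(a)$ and $\varphi^2(a)$ lie in
$\xi^3W(R)$.

Write $\varphi(a)=\xi^3b$, so that $\varphi^2(a)=\varphi(\xi)^3\varphi(b)$.
Since $\theta(\varphi(\xi))=24\ne0$, the element $\varphi(\xi)$ is a unit of
$B_{dR}^+$, and so $\varphi(b)\in\xi^3W(R)$. Reducing modulo 3, we find
$v(\bar b)\ge1$ and $3v(\bar a)=3+v(\bar b)\ge4$.
\end{proof}

\subsection{The congruence $y^{(3)}\equiv yD$}\label{S1.3}

Let $O_1$ be the valuation ring of $F_1$.

\begin{Lem}\label{L1.3}
Let $D,D'\in M_d(O_1)$ and $y\in\bar O^d$ satisfy $DD'\equiv\pi_1^2$ and
$y^{(3)}\equiv yD$ modulo $3$. If $g\in\Gamma_{F_1}^{(w)}$ with $w>2$, then
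$v(gy-y)>1$.
\end{Lem}

\begin{proof}
Put $P(Z)=Z^{(3)}-ZD$. Since $DD'\in\pi_1^2\mathrm{GL}_d(O_1)$, we have
$v(\delta D)\le v(\delta)+2$ for all $\delta\in\bar O^d$. The terms of
$P(y+\delta)-P(y)$ other than $-\delta D$ have valuation at least
$\min\{3v(\delta),\,v(\delta)+3\}$. Therefore
\begin{equation}\label{E1.1}
v\bigl(P(y+\delta)-P(y)\bigr)\le v(\delta)+2\qquad\text{if } v(\delta)>1.
\end{equation}

We may assume $gy\ne y$. Let $L/F_1$ be a finite Galois extension containing
the coordinates of $y$. It is totally ramified. Let $\varpi$ be a uniformizer
of $L$, with minimal polynomial $\Phi$ over $F_1$. Write $y=h(\varpi)$ and
$P(y)=3r(\varpi)$ with $h,r\in O_1[X]^d$. Then $P(h(X))=\Phi(X)q(X)+3r(X)$ for
some $q\in O_1[X]^d$. So for $z\in\bar O$,
\begin{equation}\label{E1.2}
P(h(z))-P(y)=\Phi(z)q(z)+3\bigl(r(z)-r(\varpi)\bigr).
\end{equation}

Put $s_0=v(g\varpi-\varpi)=(i+1)/[L:F_1]$. By assumption $i\ge\psi(w)$, where
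$\psi$ is the Herbrand function of $L/F_1$. If $v(z-\varpi)\ge s_0$, then
\cite[IV, \S3, Lemma 3]{Se} gives
$$v(\Phi(z))\ge\sum_{\gamma\in\Gal(L/F_1)}\min\{s_0,\,v(\gamma\varpi-\varpi)\}
=\psi^{-1}(i)+1\ge w+1.$$
The right side of \eqref{E1.2} then has valuation at least $3+\varepsilon$,
where $\varepsilon=\min\{w-2,s_0\}>0$. By \eqref{E1.1},
\begin{equation}\label{E1.3}
v(h(z)-y)\notin(1,1+\varepsilon)\qquad\text{whenever } v(z-\varpi)\ge s_0.
\end{equation}

Write $h(\varpi+X)-y=\sum_{j\ge1}a_jX^j$ and $\mu(s)=\min_j\{v(a_j)+js\}$. The
function $\mu$ is continuous and tends to infinity with $s$. Since $k$ is
infinite, for each rational $s\ge s_0$ there is a $z$ with $v(z-\varpi)=s$ and
$v(h(z)-y)=\mu(s)$. By \eqref{E1.3} and continuity, $\mu$ takes no value in
$(1,1+\varepsilon)$ on $[s_0,\infty)$. Hence $\mu(s_0)\ge1+\varepsilon$.
Finally, $v(gy-y)=v(h(g\varpi)-y)\ge\mu(s_0)$.
\end{proof}

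\subsection{Proof of Proposition \ref{P1.1}}\label{S1.4}

The field $F'=F(\zeta_3,\pi_1)$ has uniformizer $\sqrt{-3}/\pi_1$. An element
of order 3 in $\Gal(F'/F)\simeq S_3$ multiplies it by $\zeta_3^{\pm1}$. So the
lower ramification jumps of $F'/F$ are $0,3$, and the upper ones are $0,3/2$.
As $F'/F_1$ is tame of degree 2, for $w>3/2$ we get
$$\Gamma_F^{(w)}=\Gamma_{F'}^{(6w-6)}=\Gamma_{F_1}^{(3w-3)}.$$

The projection $(r_n)\mapsto r_1$ is a $\Gamma_F$-equivariant isomorphism
$R/x_0^3\simeq\bar O/3$. It preserves valuations less than 3, sends $x_0$ to
$\pi_1$, and sends $k[[x_0]]$ to $O_1/3$. Given $f\in T/3T$, let $D$, $D'$ and
$y$ lift the images of $C$, $C'$ and $x(f)$.

Let $g\in\Gamma_F^{(w)}$ with $w>5/3$. Then $3w-3>2$, and Lemma \ref{L1.3}
gives $v\bigl(g(x(f))-x(f)\bigr)>1$. By Lemma \ref{L1.2}\,b) we have
$v(x(gf-f))>1$, and by Lemma \ref{L1.2}\,a) we conclude that $gf=f$. \qed

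\section{The field $K=\Q(\zeta_9,\sqrt[3]3)$}\label{S2}

\begin{Prop}\label{P2.1}
Let $L/\Q$ be a finite Galois extension, unramified at all primes $l\ne3$, on
which $\Gamma_F^{(w)}$ acts trivially for $w>5/3$. Then $L\subset K$.
\end{Prop}

\subsection{Discriminants}\label{S2.1}

Let $\rd(L)=|\mathrm{disc}\,L|^{1/[L:\Q]}$. We need two cases of the
unconditional Odlyzko bounds \cite{Po,Di}. If $L$ is totally imaginary of
degree $n$, then
\begin{equation}\label{E2.1}
\rd(L)>11\ \text{ for } n\ge36,\qquad \rd(L)>20\ \text{ for } n\ge1000.
\end{equation}
Both follow from Poitou's inequality
$\log\rd(L)\ge\gamma+\log4\pi-6.87\,n^{-2/3}$, where $\gamma$ is Euler's
constant.

Suppose $L/\Q$ is Galois with group $G$ and is unramified at all $l\ne3$. Let
$G^{(w)}$ be the image of $\Gamma_F^{(w)}$ in $G$. In the upper numbering, the
formula for the different \cite[IV, Proposition 4]{Se} reads
\begin{equation}\label{E2.2}
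\log_3\rd(L)=\int_{-1}^\infty\Bigl(1-\frac1{|G^{(w)}|}\Bigr)dw.
\end{equation}

The field $K$ is the compositum of the real cubic subfield of $\Q(\zeta_9)$ and
of $\Q(\zeta_3,\pi_1)$. Thus $\Gal(K/\Q)\simeq\Z/3\times S_3$, and $c$ is a
transposition in $S_3$. The upper jumps at 3 are $0,1$ for $\Q(\zeta_9)$, and
$0,3/2$ for $\Q(\zeta_3,\pi_1)$ by Subsection \ref{S1.4}. So $K$ has jumps at
$0,1,3/2$, of indices at least $2,3,3$. Since $[K:\Q]=18$, the field $K$ is
totally ramified at 3, and its ramification groups have orders
\begin{equation}\label{E2.3}
18,\ 9,\ 3,\ 1\qquad\text{on}\qquad(-1,0],\ (0,1],\ (1,3/2],\ (3/2,\infty).
\end{equation}
By \eqref{E2.2}, $\rd(K)=3^{13/6}<11$. The Hilbert class field of $K$ has the
same root discriminant, so by \eqref{E2.1} the class number of $K$ is 1.

\subsection{Proof of Proposition \ref{P2.1}}\label{S2.2}

By \eqref{E2.3} we may replace $L$ by $LK$. Suppose $L\ne K$. By \eqref{E2.2},
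$\rd(L)<3^{8/3}<20$. Hence $[L:K]<1000/18<60$, and $\Gal(L/K)$ is solvable. So
the maximal abelian extension $M$ of $K$ in $L$ is larger than $K$. It is
Galois over $\Q$. Put
$$G=\Gal(M/\Q),\qquad P=\Gal(M/\Q(\zeta_3)),\qquad H=\Gal(M/K)\ne1.$$
Since $K$ has class number 1, the reciprocity map sends the local units of $K$
at 3, taken modulo $\pm1$, onto $H$. The residue field is $\F_3$. Therefore $H$
and $P$ are 3-groups, and $M/\Q$ is totally ramified at 3.

The upper jumps of $M/\Q(\zeta_3)$ are at most $10/3<4$. Hence its maximal
abelian subextension has conductor dividing $(1-\zeta_3)^4=(9)$. The ray class
group $(\Z[\zeta_3]/9)^*/\mu_6$ has order $54/6=9=[K:\Q(\zeta_3)]$. It follows
that $H=[P,P]$.

The subgroup $[P,H]$ is normal in $G$ and is a proper subgroup of $H$.
Replacing $M$ by its fixed field, we may assume that $H$ is central in $P$. As
$P/H\simeq\F_3^2$, the commutator then induces a $G$-equivariant isomorphism
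$\bigwedge^2(P/H)\simeq H$. The eigenvalues of $c$ on $P/H$ are $1$ and $-1$.
So $H$ has order 3, and \emph{$c$ acts on $H$ by inversion}.

The normal subgroup $G^{(3/2)}\subset P$ has nontrivial image in $P/H$, whence
$$H=[P,G^{(3/2)}]\subset G^{(3/2)}.$$
Let $w_0\le5/3$ be the last upper jump of $G$. By \eqref{E2.3}, the index of
$G^{(w)}$ in $G$ is 2 on $(0,1]$, is 6 on $(1,3/2]$, and is 18 on $(3/2,w_0]$.
The Herbrand function therefore satisfies $\psi(1)=2$, $\psi(3/2)=5$ and
$\psi(w_0)\le8$. In the lower numbering this says
$$P=G_2,\qquad G^{(3/2)}=G_5,\qquad G_9=1.$$

Now recall two facts from \cite[IV, Propositions 9 and 10]{Se}, valid for
$i,j\ge1$. Conjugation by $g\in G_0$ acts on $G_i/G_{i+1}$ through the $i$-th
power of the tame character of $g$, and $[G_i,G_j]\subset G_{i+j+1}$. The
second fact gives $H=[G_2,G_5]\subset G_8$. Since $c^2=1$ and $G_9=1$, the
first shows that $c$ centralizes $G_8$. This is a contradiction. \qed

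\section{The category $\cC$ and the algebras $A(V)$}\label{S3}

\subsection{The rank of $eA(V)e$}\label{S3.1}

\begin{definition}
Let $\cC$ be the category of finite-dimensional continuous
$\Q_3$-representations of $\Gamma_\Q$ which are unramified at all primes
$l\ne3$ and are semi-stable at 3 with Hodge--Tate weights in $[0,2]$. For
$V\in\cC$, let $A(V)$ be the image of $\Z_3[\Gamma_\Q]$ in $\End_{\Q_3}(V)$.
\end{definition}

The category $\cC$ is closed under finite direct sums and subquotients. The
algebra $A(V)$ preserves a lattice in $V$, so it is a free $\Z_3$-module of
finite rank. Let $e$ be the idempotent $(1+c)/2$.

\begin{Prop}\label{P3.1}
For every $V\in\cC$ we have $\rk_{\Z_3}eA(V)e\le6$.
\end{Prop}

\begin{proof}
Let $\Gamma_\Q$ act on $\End_{\Q_3}(V)$ by left multiplication. This
representation is a direct sum of copies of $V$. Thus $A=A(V)$ is a stable
lattice in the object $A[1/3]$ of $\cC$. By Propositions \ref{P1.1} and
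\ref{P2.1}, the group $\Gamma_K$ acts trivially on $A/3A$. In particular it
fixes the class of 1, so $A/3A$ is a quotient of the algebra
$\F_3[\Gal(K/\Q)]$.

The module $eAe$ is a direct summand of $A$, so its rank is the dimension of
$e(A/3A)e$. This space is spanned by the elements $ege$ with $g\in\Gal(K/\Q)$,
and $ege$ depends only on the double coset $\langle c\rangle g\langle c\rangle$.
There are two such double cosets in $S_3$, hence six in $\Z/3\times S_3$.
\end{proof}

\subsection{The representation $V_0$}\label{S3.2}

One explicit object accounts for half of this rank.

\begin{Lem}\label{L3.2}
There is a $V_0\in\cC$ on which $\Gamma_\Q$ acts by upper triangular matrices
and for which $\rk_{\Z_3}eA(V_0)e=3$.
\end{Lem}

\begin{proof}
Choose compatible primitive roots of unity $\zeta_{3^n}$, and define
$\kappa:\Gamma_\Q\to\Z_3$ by $g(\pi_n)=\zeta_{3^n}^{\kappa(g)}\pi_n$. The
representation
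$\left(\begin{smallmatrix}\chi&\kappa\\0&1\end{smallmatrix}\right)$ is
unramified at all $l\ne3$. At 3 it is the rational Tate module of the Tate
curve $\mathbb G_m/3^{\Z}$, so it is semi-stable with weights $0,1$. Its
symmetric square $V_0$ therefore belongs to $\cC$. It is given by
$$\begin{pmatrix}\chi^2&\chi\kappa&\kappa^2\\0&\chi&2\kappa\\0&0&1\end{pmatrix}.$$
The $\pi_n$ are real, so $\kappa(c)=0$ and $e$ acts as $\mathrm{diag}(1,0,1)$.
The entries of $ege$ are thus $\chi(g)^2$, $\kappa(g)^2$, $1$ and zeros. These
three functions of $g$ are linearly independent. Indeed, $\chi^2$ is not
constant, and $\kappa^2$ is not constant on $\ker\chi$ because
$\kappa(\tau)\ne0=\kappa(1)$.
\end{proof}

\subsection{Irreducible representations}\label{S3.3}

\begin{Prop}\label{P3.3}
Let $E/\Q_3$ be a finite extension. Let $U$ be an absolutely irreducible
$E$-representation of $\Gamma_\Q$ whose underlying $\Q_3$-representation
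belongs to $\cC$. Then $\dim_E eU\le1$.
\end{Prop}

\begin{proof}
Suppose $\dim_EeU\ge2$. The algebra $B=A(U\oplus V_0)\otimes_{\Z_3}E$ maps onto
$\End_E(U)$ by Burnside's theorem. It also maps onto $A(V_0)\otimes_{\Z_3}E$.
Let $J$ be the kernel of the latter map.

As $B/J$ is an algebra of triangular matrices, its simple modules are
one-dimensional. So $J$ does not annihilate $U$. Its image in the simple
algebra $\End_E(U)$ is a nonzero two-sided ideal, hence the whole algebra.
Therefore $eJe$ maps onto $\End_E(eU)$, and
$$\dim_E eBe=\dim_E eJe+\dim_E e(B/J)e\ge4+3=7.$$
This contradicts Proposition \ref{P3.1}.
\end{proof}

\section{Proof of Theorem \ref{T0.1}}\label{S4}

Let $V$ be the dual of $H^2_{et}(Y_{\bar\Q},\Q_3)$. It is unramified at all
$l\ne3$ by smooth and proper base change. By Tsuji's theorem \cite{Ts} it is
semi-stable at 3 with weights in $[0,2]$. Thus $V\in\cC$. Fix a prime $l\ne3$
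at which $Y$ has smooth projective reduction. By Deligne's theorem \cite{De},
the eigenvalues of the arithmetic Frobenius at $l$ on $V$ are algebraic numbers
all of whose complex absolute values equal $l$.

\begin{Prop}\label{P4.1}
Complex conjugation acts on $V$ as $-1$.
\end{Prop}

\begin{proof}
Choose a finite extension $E/\Q_3$ such that all composition factors of
$V\otimes E$ are absolutely irreducible. Let $U$ be one of them, and put
$n=\dim_EU$. As a $\Q_3$-representation, $U$ belongs to $\cC$.

The character $\det_EU$ is a quotient of a tensor power of $U$, so it is
semi-stable at 3. Its filtered module has dimension 1 over $E$, so it has a
single Hodge--Tate weight $m$. A semi-stable representation with all weights
zero is unramified \cite[\S5.4]{Fo3}. Hence $\chi^{-m}\det_EU$ is unramified at
every prime, and it is trivial by Minkowski's theorem. Evaluating at the
Frobenius at $l$ and taking absolute values, we get $m=n$. Thus
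$\det_EU=\chi^n$.

Evaluation at $c$ now gives $(-1)^{n-\dim eU}=(-1)^n$, so $\dim_EeU$ is even.
By Proposition \ref{P3.3}, $eU=0$. The idempotent $e$ therefore kills every
composition factor of $V\otimes E$, and $eV=0$.
\end{proof}

Under the comparison of \'etale and singular cohomology, $c$ corresponds to
$\iota^*$, where $\iota$ is the involution of $Y(\C)$ given by complex
conjugation of points. By Proposition \ref{P4.1}, $\iota^*=-1$ on
$H^2(Y(\C),\Q)$, and so its $\C$-linear extension is $-1$ on $H^2(Y(\C),\C)$.
But $\iota$ is antiholomorphic, so $\iota^*$ interchanges $H^{2,0}$ and
$H^{0,2}$. These two subspaces therefore coincide. Their intersection is zero,
so both vanish, and $h^2(Y_\C)=h^{1,1}(Y_\C)$. \qed

\begin{remark}
The Galois module $H^2$ is now determined as well. By Theorem \ref{T0.1}, all
Hodge--Tate weights of $V(-1)$ are zero. So $V(-1)$ is unramified at every
prime and hence trivial. That is, $H^2_{et}(Y_{\bar\Q},\Q_3)$ is a direct sum
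of copies of $\Q_3(-1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} {\sc A.\,Abbes, T.\,Saito},
\textit{Ramification of local fields with imperfect residue fields},
Amer. J. Math. {\bf124} (2002), 879--920.

\bibitem{Ab0} {\sc V.\,Abrashkin},
\textit{Modular representations of the Galois group of a local field and a
generalization of a conjecture of Shafarevich},
Math. USSR-Izv. {\bf35} (1990), 469--518.

\bibitem{Ab} {\sc V.\,Abrashkin},
\textit{Projective varieties with bad semi-stable reduction at 3 only},
Doc. Math. {\bf18} (2013), 547--619; arXiv:1003.2905.

\bibitem{BK} {\sc A.\,Brumer, K.\,Kramer},
\textit{Non-existence of certain semistable abelian varieties},
Manuscripta Math. {\bf106} (2001), 291--304.

\bibitem{Ca} {\sc X.\,Caruso},
\textit{Repr\'esentations galoisiennes $p$-adiques et $(\varphi,\tau)$-modules},
Duke Math. J. {\bf162} (2013), 2525--2607.

\bibitem{CL} {\sc X.\,Caruso, T.\,Liu},
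\textit{Some bounds for ramification of $p^n$-torsion semi-stable
representations}, J. Algebra {\bf325} (2011), 70--96.

\bibitem{De} {\sc P.\,Deligne}, \textit{La conjecture de Weil. I},
Publ. Math. IH\'ES {\bf43} (1974), 273--307.

\bibitem{Di} {\sc F.\,Diaz y Diaz},
\textit{Tables minorant la racine $n$-i\`eme du discriminant d'un corps de
degr\'e $n$}, Publ. Math. d'Orsay {\bf80.06} (1980).

\bibitem{Fa} {\sc G.\,Faltings},
\textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. {\bf73} (1983), 349--366.

\bibitem{Fo1} {\sc J.-M.\,Fontaine},
\textit{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
Invent. Math. {\bf81} (1985), 515--538.

\bibitem{Fo2} {\sc J.-M.\,Fontaine},
\textit{Sch\'emas propres et lisses sur $\Z$}, in: Proceedings of the
Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency,
Delhi, 1993, 43--56.

\bibitem{Fo3} {\sc J.-M.\,Fontaine},
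\textit{Repr\'esentations $p$-adiques semi-stables},
Ast\'erisque {\bf223} (1994), 113--184.

\bibitem{GL} {\sc H.\,Gao, T.\,Liu},
\textit{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem{Ha} {\sc S.\,Hattori},
\textit{On a ramification bound of torsion semi-stable representations over a
local field}, J. Number Theory {\bf129} (2009), 2474--2503.

\bibitem{Ki} {\sc M.\,Kisin},
\textit{Crystalline representations and $F$-crystals}, in: Algebraic Geometry
and Number Theory, Progr. Math. {\bf253}, Birkh\"auser, 2006, 459--496.

\bibitem{Li1} {\sc T.\,Liu},
\textit{Torsion $p$-adic Galois representations and a conjecture of Fontaine},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf40} (2007), 633--674.

\bibitem{Li2} {\sc T.\,Liu},
\textit{A note on lattices in semi-stable representations},
Math. Ann. {\bf346} (2010), 117--138; section numbers as in arXiv:0709.4523.

\bibitem{Po} {\sc G.\,Poitou}, \textit{Sur les petits discriminants},
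S\'eminaire Delange--Pisot--Poitou {\bf18} (1976/77), expos\'e 6.

\bibitem{Sch} {\sc R.\,Schoof},
\textit{Abelian varieties over $\Q$ with bad reduction in one prime only},
Compos. Math. {\bf141} (2005), 847--868.

\bibitem{Se} {\sc J.-P.\,Serre}, \textit{Local Fields},
Graduate Texts in Math. {\bf67}, Springer, 1979.

\bibitem{Ts} {\sc T.\,Tsuji},
\textit{$p$-adic \'etale cohomology and crystalline cohomology in the
semi-stable reduction case}, Invent. Math. {\bf137} (1999), 233--411.

\bibitem{WW} {\sc P.\,Wake, C.\,Wang-Erickson},
\textit{Deformation conditions for pseudorepresentations},
Forum Math. Sigma {\bf7} (2019), e20; arXiv:1707.01896.

\end{thebibliography}
\end{document}
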